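\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{theorem}{section}
\newcommand{\heat}{\mathcal H}

\begin{document}

\title[Sobolev inequality under Ricci flow]
{\bf A short proof of the uniform Sobolev inequality under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Q.~S.~Zhang's uniform Sobolev
inequality for the Ricci flow on a closed manifold. The known proofs pass
from Perelman's entropy to the Sobolev inequality through heat kernel
bounds or through a truncation argument. We replace this passage by the
inequality $e^x\ge 1+x$, used twice, and one Gaussian average. The
constants are explicit, and the factor lost in the argument tends to $1$
as the dimension grows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

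Throughout, ${\bf M}$ is a compact manifold without boundary, of dimension
$n\ge 3$. For each metric $g$ on ${\bf M}$ there are constants $A_0,B_0>0$
with
\begin{equation}\label{sob}
\bigg(\int |v|^{2n/(n-2)}d\mu(g)\bigg)^{(n-2)/n}
\le A_0\int|\nabla v|^2d\mu(g)+B_0\int v^2d\mu(g)
\end{equation}
for all $v\in W^{1,2}({\bf M},g)$; see Aubin \cite{Au}. Hebey \cite{H}
showed that they can be chosen in terms of $n$ and lower bounds for the
Ricci curvature and the injectivity radius.

Such bounds need not survive the Ricci flow $\partial_tg=-2Ric$. Zhang
\cite{Z} proved that \eqref{sob} does survive, once a scalar curvature
term is added to the energy. Ye \cite{Y1} corrected the first version of
that result and determined how the constants depend on the initial metric.
Further versions are due to Hsu \cite{Hs} and Yu \cite{Yu}.

These proofs start from Perelman's $W$ entropy \cite{P}, which gives a log
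Sobolev inequality at each time. Most of the work lies in getting from
there to the Sobolev inequality. The four papers just mentioned use
Davies' method \cite{Da} to bound the heat kernel of an auxiliary
Schr\"odinger operator, and then convert that bound into a Sobolev
inequality. A second route, pointed out in \cite{Z} and carried out by
Fang and Zheng \cite{FZ}, follows Bakry, Coulhon, Ledoux and Saloff-Coste
\cite{BCLS}. One derives a Nash or Gagliardo--Nirenberg inequality,
applies it to the dyadic truncations of $v$, and sums the resulting
recursive estimates for the volumes of the level sets.

We show that none of these intermediate results is needed. It is enough to
insert one explicit family of smooth functions $w_r$, $r\in{\bf R}$, into
the linearized log Sobolev inequality and to integrate in $r$. Both sides
can be integrated exactly, and the result is the Sobolev inequality.

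To state the theorem, fix $A_0,B_0$ such that \eqref{sob} holds for $g(0)$.
Let $R$ denote the scalar curvature and $R^-=\max(-R,0)$, and put
\[
K=\frac{4B_0}{A_0}+\max R^-(\cdot,0),\qquad
c_n=\frac{n-1}{n-2}\,e^{2/(n-2)},
\]
\[
A(t)=c_nA_0\,e^{2Kt/n},\qquad B(t)=\frac K4A(t).
\]

\begin{theorem}\label{main}
Let $g(t)$, $0\le t<T\le\infty$, be a smooth Ricci flow on ${\bf M}$.

(a). For each $t\in[0,T)$ and each $v\in W^{1,2}({\bf M},g(t))$,
\[
\begin{aligned}
\bigg(\int |v|^{2n/(n-2)}d\mu(g(t))\bigg)^{(n-2)/n}
&\le A(t)\int\Big(|\nabla v|^2+\frac14Rv^2\Big)d\mu(g(t))\\
&\qquad+B(t)\int v^2d\mu(g(t)).
\end{aligned}
\]

(b). Let $T=1$, where the flow may become singular. Put
$\tilde t=-\ln(1-t)$ and $\tilde g(\tilde t)=g(t)/(1-t)$, so that
$\partial_{\tilde t}\tilde g=-2\widetilde{Ric}+\tilde g$. For each
$\tilde t\ge0$ and each $v\in W^{1,2}({\bf M},\tilde g(\tilde t))$,
\[
\begin{aligned}
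\bigg(\int |v|^{2n/(n-2)}d\mu(\tilde g(\tilde t))\bigg)^{(n-2)/n}
&\le A(1)\int\Big(|\tilde\nabla v|^2+\frac14\tilde Rv^2\Big)
d\mu(\tilde g(\tilde t))\\
&\qquad+B(1)\int v^2d\mu(\tilde g(\tilde t)).
\end{aligned}
\]
\end{theorem}
\medskip

{\it Remark.} (1). This is Theorem 1.1 of \cite{Z} with explicit constants.
By \cite{H}, they depend on $g(0)$ only through $n$ and lower bounds for
the Ricci curvature and the injectivity radius. The dimensional factor
satisfies $1<c_n\le e^{3/(n-2)}$.

(2). Step 1 of the proof is known, and we include it so that no entropy
formula has to be quoted. The computation of $F'$ is Perelman's \cite{P}.
The monotone quantity is, up to normalization, the exponential of Ye's log
entropy \cite{Y2}. Ye deduces its monotonicity from that of $W$. We
differentiate it directly, as is done for the entropy power in \cite{V}.

(3). Step 2 is, to our knowledge, new. The idea of splitting a function
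according to its values comes from Maz'ya \cite{M} and \cite{BCLS}. The
way the energy splits is a continuous form of the IMS localization formula
\cite{CFKS}. Integrating over a scale parameter, so that each point is
treated at its own scale, is also the principle of Rumin's method
\cite{Ru}.
\medskip

The energy that comes out of Step 2 is that of the conformal Laplacian. So
the proof also controls the Yamabe constant
\[
Y(g)=\inf_{0<v\in C^\infty({\bf M})}
\frac{\int\big(\frac{4(n-1)}{n-2}|\nabla v|^2+Rv^2\big)d\mu(g)}
{\big(\int v^{2n/(n-2)}d\mu(g)\big)^{(n-2)/n}},
\]
whose derivative along the flow was studied by Chang and Lu \cite{CL}.

\begin{corollary}\label{yam}
If $R(\cdot,0)\ge0$, then $Y(g(t))\ge Y(g(0))/c_n$ for all $t\in[0,T)$.
\end{corollary}

\section{Proof of Theorem 1.1}

Integrals without limits are over ${\bf M}$, with respect to the volume
element at the time under consideration. Put
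\[
p=\frac{2n}{n-2},\qquad \theta=p-2=\frac{2p}{n}=\frac4{n-2},
\]
\[
E_t(w)=\int\big(4|\nabla w|^2+(R+K)w^2\big)d\mu(g(t)).
\]
By \eqref{sob} and the choice of $K$, with $S=4/A_0$,
\begin{equation}\label{init}
S\Vert w\Vert_p^2\le E_0(w)\qquad\text{for all smooth } w>0.
\end{equation}
Steps 1 and 2 use nothing about the constants $K,S\ge0$ except
\eqref{init}.
\medskip

{\bf Step 1.} Fix $t_0\in[0,T)$ and let $\Lambda=Se^{-2Kt_0/n}$. We show
that every smooth $w>0$ with $\int w^2d\mu(g(t_0))=1$ satisfies the log
Sobolev inequality
\begin{equation}\label{logsob}
E_{t_0}(w)\ge\Lambda\exp\bigg(\frac2n\int w^2\ln w^2\,d\mu(g(t_0))\bigg).
\end{equation}

Write $\heat=\partial_t-\Delta$. We use the standard evolution equations
(see \cite{T}) $\partial_td\mu=-R\,d\mu$, $\heat R=2|Ric|^2$ and, for any
smooth function $h$,
\begin{equation}\label{evol}
\heat\Delta h=\Delta\heat h+2\langle Ric,\nabla^2h\rangle,\qquad
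\heat|\nabla h|^2=2\langle\nabla h,\nabla\heat h\rangle-2|\nabla^2h|^2.
\end{equation}
The last one is Bochner's formula, in which the Ricci terms cancel.

Let $u=e^{-f}$ be the smooth positive solution of the linear backward
equation $\partial_tu=-\Delta u+Ru$ on $[0,t_0]$ with $u(t_0)=w^2$.
Integration by parts gives $\frac d{dt}\int hu=\int(\heat h)u$ for every
smooth $h$. In particular $\int u=1$ at all times. Set
\[
P=R+2\Delta f-|\nabla f|^2,\qquad N(t)=\int u\ln u,\qquad F(t)=\int Pu.
\]
Since $\int(\Delta f)u=\int|\nabla f|^2u$, we have
\[
F=\int(R+\Delta f)u=\int(R+|\nabla f|^2)u=E_t(\sqrt u)-K.
\]
The equation for $u$ reads $\heat f=-P$. Hence $N'=F$ and, by
\eqref{evol},
\[
\heat P=2|Ric+\nabla^2f|^2
-2\big(\Delta P-\langle\nabla f,\nabla P\rangle\big).
\]
The last bracket, multiplied by $u$, equals ${\rm div}(u\nabla P)$ and
integrates to zero. Two applications of the Cauchy--Schwarz inequality
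give
\[
F'=2\int|Ric+\nabla^2f|^2u\ge\frac2n\int(R+\Delta f)^2u\ge\frac2nF^2.
\]
Therefore $G(t)=(F+K)e^{2(Kt-N)/n}$ is nondecreasing, because
\[
G'=\Big(F'-\frac2n(F+K)(F-K)\Big)e^{2(Kt-N)/n}\ge0.
\]
At time $0$, Jensen's inequality for the probability measure $u\,d\mu$
and \eqref{init} give
\[
Se^{2N/n}\le S\bigg(\int u^{2/(n-2)}\,u\bigg)^{(n-2)/n}
=S\Vert\sqrt u\Vert_p^2\le F+K.
\]
So $G(t_0)\ge G(0)\ge S$, which is \eqref{logsob}.
\medskip

{\bf Step 2.} We stay at time $t_0$, write $E=E_{t_0}$, and show that
\eqref{logsob} implies
\begin{equation}\label{conf}
\Lambda e^{-\theta/2}\Vert v\Vert_p^2
\le\int\big((4+\theta)|\nabla v|^2+(R+K)v^2\big)
\qquad\text{for all smooth }v>0.
\end{equation}

We may assume $\int v^p=1$. Let $a=\theta\ln v=\frac2n\ln v^p$, so that
$e^av^2=v^p$. For $w$ as in Step 1, the inequality $\ln s\le s-1$ gives
\[
\int w^2\ln\frac{v^p}{w^2}\le\int(v^p-w^2)=0,\qquad\text{that is,}\qquad
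\frac2n\int w^2\ln w^2\ge\int aw^2.
\]
Insert this in \eqref{logsob} and use $e^s\ge e^r(1+s-r)$ with
$s=\int aw^2$. We obtain
\begin{equation}\label{tangent}
E(w)\ge\Lambda\int e^r(1+a-r)\,w^2\qquad\text{for every }r\in{\bf R}.
\end{equation}
Both sides are quadratic in $w$, so \eqref{tangent} holds for all smooth
$w>0$, normalized or not.

At a given point, $e^r(1+a-r)$ is largest for $r=a$, where it equals
$e^a$. We therefore test \eqref{tangent} on the part of $v$ where $a$ is
near $r$. Let $\gamma(z)=(2\pi\theta)^{-1/2}e^{-z^2/(2\theta)}$ be the
Gaussian density with mean $0$ and variance $\theta$, and define
\[
w_r=v\sqrt{\gamma(z+\theta)},\qquad\text{where } z=r-a.
\]
From $\nabla z=-\theta\nabla v/v$ and
$\gamma(z+\theta)=e^{-z-\theta/2}\gamma(z)$ we get
\[
\begin{aligned}
4|\nabla w_r|^2&=(2+z+\theta)^2\gamma(z+\theta)\,|\nabla v|^2,\\
e^r(1+a-r)\,w_r^2&=e^{-\theta/2}(1-z)\gamma(z)\,v^p.
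\end{aligned}
\]
At each point of ${\bf M}$, integration in $r$ is integration in $z$.
The first two moments of $\gamma$ thus give
\[
\int_{\bf R}w_r^2\,dr=v^2,\qquad
\int_{\bf R}4|\nabla w_r|^2dr=(4+\theta)|\nabla v|^2,
\]
\[
\int_{\bf R}e^r(1+a-r)\,w_r^2\,dr=e^{-\theta/2}v^p.
\]
Now take $w=w_r$ in \eqref{tangent} and integrate over $r\in{\bf R}$.
Fubini's theorem applies, since $a$ is bounded and so all the integrands
have Gaussian decay in $r$, uniformly on ${\bf M}$. The result is
\eqref{conf}.
\medskip

{\bf Step 3.} We read off the two statements of the theorem.

{\it Case (a).} Since $\heat R\ge0$, the maximum principle shows that
$R+K\ge0$ at all times. We may therefore replace $R+K$ in \eqref{conf} by
the larger function $\frac{4+\theta}4(R+K)$. As
$(4+\theta)e^{\theta/2}=4c_n$ and $S=4/A_0$, this gives, at every time
$t$,
\begin{equation}\label{final}
\Vert v\Vert_p^2\le A(t)\int\Big(|\nabla v|^2+\frac14(R+K)v^2\Big).
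\end{equation}
For a smooth $v$ of arbitrary sign, apply \eqref{final} to
$\sqrt{v^2+\delta}$, whose gradient has length at most $|\nabla v|$, and
let $\delta\to0^+$. By density, \eqref{final} then holds on $W^{1,2}$.
This is (a).

{\it Case (b).} The integrand in \eqref{final} is nonnegative, so for
$t<1$ we may replace $A(t)$ by $A(1)$. Multiply by $(1-t)^{-(n-2)/2}$ and
use
\[
d\mu(\tilde g)=(1-t)^{-n/2}d\mu(g),\qquad
|\tilde\nabla v|^2=(1-t)|\nabla v|^2,\qquad \tilde R=(1-t)R.
\]
We arrive at the inequality in (b) with $(1-t)B(1)$ in place of $B(1)$.
Since $1-t\le1$, the theorem follows. \qed
\medskip

{\bf Proof of Corollary \ref{yam}.} If $R(\cdot,0)\ge0$, then
\eqref{init} holds with $K=0$ and $S=\frac{n-2}{n-1}Y(g(0))\ge0$. Since
$4+\theta=\frac{4(n-1)}{n-2}$, inequality \eqref{conf} says that
$Y(g(t_0))\ge e^{-\theta/2}S=Y(g(0))/c_n$. \qed

\end{document}
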